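\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}{Informal Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\load}{load}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cube}{\{0,1\}^d}
\renewcommand{\epsilon}{\varepsilon}

\title{\bf Approximating Submodular Functions\\ and the Three-Quarters Barrier}
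\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many values of a submodular function $f\colon\cube\to[0,1]$ must we see
in order to predict it within $\alpha$ on all but a $\beta$ fraction of a
product distribution? Gupta, Hardt, Roth and Ullman showed that
$d^{O(\log(1/\beta)/\alpha^2)}$ values suffice. We find the right power of
$1/\alpha$.
\begin{enumerate}
\item We give an algorithm that works for every product distribution and runs
in time $d^{O(\kappa)}$, where
$\kappa=\min\{\alpha^{-3/4}\beta^{-1/2},\ \alpha^{-1}\log(1/\beta)\}$. It only
needs values at random points, and these may be off by $\alpha/4$.
\item We show that for constant $\beta$ every algorithm needs
$d^{\Omega(\kappa/\log^{1/4}(1/\alpha))}$ value queries under some product
distribution. Under the uniform distribution, for every $\beta\le1/10$, it
needs $\exp(\kappa/\mathrm{polylog}(1/\alpha))$ queries.
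\end{enumerate}
In particular, the degree needed to approximate submodular functions within
$\alpha$ in $\ell_1$ is $\tilde\Theta(\alpha^{-3/4})$. This answers a question
of Feldman, Kothari and Vondr\'ak. The known bounds were
$\Omega(\alpha^{-2/3})$ and $\tilde O(\alpha^{-4/5})$, the latter for the
uniform distribution. The same exponent governs the amount of data needed to
release submodular queries with differential privacy.
\end{abstract}

\section{Introduction}

Take a data set in which every individual has a private valuation for bundles
of $d$ items. An analyst wants to know the average valuation $f(S)$ of many
different bundles $S\subseteq[d]$. If the valuations have diminishing returns,
then $f$ is \emph{submodular}. There are $2^d$ bundles, and each value that we
compute from the data uses up some privacy. We would therefore like to
reconstruct $f$ from few noisy values.

Gupta, Hardt, Roth and Ullman~\cite{GHRU11} showed that this is possible if
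errors are allowed on a small fraction of the bundles. Their algorithm
achieves error $\alpha$ on a $1-\beta$ fraction of any product distribution in
time $d^{O(\log(1/\beta)/\alpha^2)}$. Later work concentrated on the uniform
distribution. There the exponent for error $\alpha$ in $\ell_2$ is
$\tilde\Theta(\alpha^{-4/5})$~\cite{FV15}. For average absolute error, which is
the usual measure in query release, the exponent was only known to lie between
$\Omega(\alpha^{-2/3})$ and $\tilde O(\alpha^{-4/5})$~\cite{FKV13,FV15}.
Determining the degree of $\ell_1$ approximation was posed as an open problem
in~\cite{FKV17}.

\emph{Which of the two exponents is the right one?} We show that neither is.
The answer is $3/4$, both for the uniform distribution and for the worst
product distribution.

\subsection{Overview of our results}

Throughout, $\alpha,\beta\in(0,1/10]$ and
\[
\kappa=\kappa(\alpha,\beta)=\min\left\{\frac1{\alpha^{3/4}\beta^{1/2}},\
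\frac{\ln(1/\beta)}{\alpha}\right\}.
\]
Section~\ref{sec:upper} contains our algorithm.

\begin{itheorem}[Approximating submodular functions]
For every product distribution and every submodular $f\colon\cube\to[0,1]$,
we can compute in time $d^{O(\kappa)}$ a function $h$ with
$\Pr\{|f(x)-h(x)|\le\alpha\}\ge1-\beta$. The algorithm sees the values of $f$
only at random points and only up to error $\alpha/4$.
\end{itheorem}

This improves the exponent of~\cite{GHRU11} by a factor $\Omega(1/\alpha)$ for
every $\beta$, and by a factor $\Omega(\alpha^{-5/4})$ for constant $\beta$.
The algorithm rests on a structure theorem, which gives polynomials of degree
$O(\alpha^{-3/4})$ with $\ell_1$ error $\alpha$ and of degree
$O(\alpha^{-4/5})$ with $\ell_2$ error $\alpha$. The constants do not depend on
the product distribution. The $\ell_2$ bound removes the logarithmic factor
from~\cite{FV15} and matches the lower bound proved there. Under the uniform
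distribution, $\ell_1$ error $\alpha$ can be reached in time
$\poly(d)\,2^{\tilde O(\alpha^{-3/4})}$.

Section~\ref{sec:privacy} draws the consequence for privacy.

\begin{itheorem}[Private release of submodular queries]
Any class of counting queries whose answers form a submodular function can be
released with $\epsilon$-differential privacy, with error $\alpha$ on a
$1-\beta$ fraction of a product distribution, from a data set of size
$d^{O(\kappa)}/\epsilon$.
\end{itheorem}

Section~\ref{sec:lower} shows that there is little room left in either result.

\begin{itheorem}[Lower bounds]
Let $\alpha$ be small, $\beta\ge\sqrt\alpha\ln^{3/2}(1/\alpha)$ and
$\kappa_*=\kappa/\ln^{1/4}(1/\alpha)$. Approximating monotone submodular
functions takes $2^{\Omega(\kappa_*)}$ exact value queries under the uniform
distribution. Under a suitable product distribution it takes
$d^{\Omega(\kappa_*)}$ queries, and private release needs a data set of size
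$d^{\Omega(\kappa_*)}/\epsilon$. For every $\beta\le1/10$, the uniform
distribution requires $2^{\Omega(\kappa/\ln^2(1/\alpha))}$ queries.
\end{itheorem}

Two gaps remain. We do not know whether the powers of $\ln(1/\alpha)$ between
our upper and lower bounds can be removed. Also, for very small $\beta$ our
lower bound forces the factor $\ln(1/\beta)$ to appear in the logarithm of the
query complexity, but does not force it to appear in the exponent of $d$.

\paragraph{Our techniques.}
The upper bound comes from one inequality for the second derivatives
$\partial_{ij}f$. With natural weights on the pairs $(i,j)$, the entries larger
than $\gamma$ have total $\ell_1$ mass $O(\gamma^{-1/2})$. It follows that the
smaller entries have total squared mass $O(\gamma^{1/2})$. When we approximate
$f$ by a polynomial of degree $k$, we can pay for the large entries in $\ell_1$
at rate $k^{-2}$ and for the small entries in $\ell_2$ at rate $k^{-1}$. The
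error is then $k^{-2}\gamma^{-1/2}+k^{-1}\gamma^{1/4}$, which is $O(k^{-4/3})$
at $\gamma=k^{-4/3}$.

For the lower bound we hide random bits in the kinks of a concave function.
A single kink on $K$ variables, as in~\cite{FKV13}, is hit with probability
only about $K^{-1/2}$. We use exponentially many overlapping blocks of about
$K^{3/4}$ variables and put the kink of each far out in the tail of its sum.
A random point then lies on some kink with constant probability. The sum of
all these kinks is small at typical points but enormous elsewhere. The main
work is to turn it into a bounded submodular function without changing its
typical behavior.

\subsection{Related Work}

\paragraph{Learning submodular functions.}
The study of this problem from random examples began with Balcan and
Harvey~\cite{BH18}. For arbitrary product distributions, Cheraghchi, Klivans,
Kothari and Lee~\cite{CKKL12} proved a degree bound of $O(\alpha^{-2})$. For
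the uniform distribution, Feldman, Kothari and Vondr\'ak~\cite{FKV17} obtained
degree $O(\alpha^{-1}\log(1/\alpha))$ in $\ell_1$. Feldman and Vondr\'ak
obtained degree $O(\alpha^{-4/5}\log(1/\alpha))$ in $\ell_2$~\cite{FV15} and
approximation by small juntas~\cite{FV16}.

Our upper bound borrows from several of these papers. The decomposition we use
is that of~\cite{GHRU11}, in the decision tree form of~\cite{FKV13}. Bounding
Fourier tails by second derivatives is the method of~\cite{FV15}, where the
squared mass is bounded by $\tilde O(\gamma^{1/2})$ for uniform inputs when the
first derivatives are mostly below $\gamma$. Smoothing before truncating, to
gain in $\ell_1$, is from~\cite{FKV17}. Our martingale estimate adapts the
argument of O'Donnell and Servedio~\cite{OS07} for monotone decision trees.
The $\ell_1$ estimate for second derivatives, and its use at all scales
together, appear to be new.

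\paragraph{Lower bounds.}
The best previous query lower bound for $\ell_1$ error was
$2^{\Omega(\alpha^{-2/3})}$~\cite{FKV13}, and we keep its idea of hiding a
Boolean function in a kink. Combining many overlapping constraints by expansion
and uncrossing is the idea behind the matroids of Balcan and
Harvey~\cite{BH18}, whose hard distribution is far from a product. Our random
blocks also resemble Talagrand's random DNF~\cite{Tal96}. Absorbing small
violations of submodularity in a concave function is a common device; see
\cite{PY26} for a recent use.

\paragraph{Private query release.}
Conjunctions, the main application in~\cite{GHRU11}, are described by coverage
functions. Much faster algorithms are known for this special
case~\cite{CKKL12,FK14}, and we do not improve them. Our results concern
general submodular queries.

\section{Preliminaries}

\paragraph{Submodularity.}
We identify $x\in\cube$ with a subset of $[d]$, and assume $d\ge2$. Write
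$\partial_if(x)=f(x\cup\{i\})-f(x\setminus\{i\})$, which does not depend on
$x_i$, and $\partial_{ij}=\partial_i\partial_j$. The function $f$ is
\emph{submodular} if $\partial_{ij}f\le0$ for all $i\ne j$, that is, if every
$\partial_if$ is nonincreasing. It is \emph{$\gamma$-Lipschitz} if
$|\partial_if|\le\gamma$ for all $i$. Let $a_+=\max\{a,0\}$ and
$a_-=(-a)_+$. The following is a form of the well-known self-bounding property.

\begin{fact}\label{fact:drop}
Let $f\colon\cube\to[0,1]$ be submodular. Put
$w_i(x)=(\partial_if(x\cap[i-1]))_+$ for $i\in x$, and
$w_i(x)=(\partial_if(x\cup\{i+1,\dots,d\}))_-$ for $i\notin x$. Then
\[
\sum_{i\in x}w_i(x)\le1,\qquad\sum_{i\notin x}w_i(x)\le1,\qquad
f(x)-f(x\triangle R)\le\sum_{i\in R}w_i(x)\quad\text{for all }R\subseteq[d].
\]
In particular $\sum_{i\in x}(\partial_if(x))_+\le1$ and
$\sum_{i\notin x}(\partial_if(x))_-\le1$.
\end{fact}
\begin{proof}
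Let $A=\{i\in x:w_i(x)>0\}$. Then
$\sum_{i\in x}w_i(x)\le\sum_{i\in A}\partial_if(A\cap[i-1])=f(A)-f(\emptyset)\le1$.
The second bound is the first one for $x\mapsto f([d]\setminus x)$. For the
third, flip the elements of $R$ in decreasing order. When $i$ is flipped, the
current set lies between $x\cap[i-1]$ and $x\cup\{i+1,\dots,d\}$, so $f$ drops
by at most $w_i(x)$. The last statement follows by taking $R=\{i\}$.
\end{proof}

\paragraph{Product distributions.}
Under $\cD$ the bits $x_i$ are independent with means $p_i$. We may assume
$0<p_i<1$. Norms and expectations refer to $\cD$. Put $z_i=x_i-p_i$ and
$\sigma_i^2=p_i(1-p_i)$. The functions $\chi_S=\prod_{i\in S}z_i/\sigma_i$ form
an orthonormal basis, and we write $g=\sum_S\hat g(S)\chi_S$. The parts with
$|S|\le k$ and $|S|>k$ are $g^{\le k}$ and $g^{>k}$. We have
\begin{equation}\label{eq:deriv}
z_i\,\partial_ig=\sum_{S\ni i}\hat g(S)\chi_S,\qquad
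\E[z_ig]=\sigma_i^2\E[\partial_ig].
\end{equation}
The noise operator is $T_\rho g(x)=\E[g(y)\mid x]$, where $y$ arises from $x$
by resampling each bit independently with probability $1-\rho$. The pair
$(x,y)$ is exchangeable. The operator multiplies $\chi_S$ by $\rho^{|S|}$ and
is a contraction in $\ell_1$.

\paragraph{Approximation and query release.}
\begin{definition}
A function $h$ \emph{$(\alpha,\beta)$-approximates} $f$ over $\cD$ if
$\Pr_{x\sim\cD}\{|f(x)-h(x)|>\alpha\}\le\beta$. An algorithm does so if its
output does with probability at least $2/3$.
\end{definition}
A value query has \emph{tolerance} $t$ if its answer may be any number within
$t$ of $f(x)$. In bounds on running time, answers are taken to have
$O(\log(1/\alpha))$ bits.

A \emph{counting query} is a map $q$ from records to $[0,1]$. Its answer $q(D)$
is its average over the $n$ records of the data set $D$. A family
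$(q_S)_{S\subseteq[d]}$ is \emph{submodular} if $S\mapsto q_S(D)$ is submodular
for all $D$. To \emph{$(\alpha,\beta)$-release} the family is to
$(\alpha,\beta)$-approximate this function. A mechanism is
\emph{$\epsilon$-differentially private}~\cite{DMNS06} if changing one record
changes the probability of any set of outputs by a factor of at most
$e^\epsilon$.

\section{Approximating Submodular Functions}\label{sec:upper}

We first prove the following structure theorem and then turn it into an
algorithm.

\begin{theorem}\label{thm:structure}
Let $f\colon\cube\to[0,1]$ be submodular and let $\cD$ be any product
distribution. For each item below there is a polynomial $P$ with the stated
properties. The implied constants are absolute.
\begin{enumerate}
\item \emph{(Tail)} $\deg P=O(\kappa(\alpha,\beta))$ and
$\E(|f-P|-\alpha)_+\le\alpha\beta$.
\item \emph{($\ell_1$ error)} $\deg P=O(\alpha^{-3/4})$ and $\|f-P\|_1\le\alpha$.
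\item \emph{($\ell_2$ error)} $\deg P=O(\alpha^{-4/5})$ and $\|f-P\|_2\le\alpha$.
\end{enumerate}
\end{theorem}

\subsection{The Decomposition and Second Derivatives}

Algorithm~\ref{alg:scan} performs the two decompositions
of~\cite{GHRU11,FKV13} in one pass. We use it only in the analysis. It is a
decision tree, so its leaves are subcubes, and on each leaf the unread bits
keep their distribution.

\begin{algorithm}[ht]
\caption{Scanning an input}\label{alg:scan}
\textbf{Input:} A submodular $f\colon\cube\to[0,1]$, a parameter $\gamma>0$
and a point $x$.
\begin{algorithmic}
\STATE \textbf{Let} $B\leftarrow\emptyset$ and $C\leftarrow\emptyset$.
\FOR{$i=1,\dots,d$}
\IF{$\partial_if(B)>\gamma$}
\STATE Read $x_i$, and add $i$ to $B$ if $x_i=1$.
\ELSIF{$\partial_if([d]\setminus C)<-\gamma$}
\STATE Read $x_i$, and add $i$ to $C$ if $x_i=0$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:scan}
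Let $c_i(x)\in\{0,1\}$ indicate that Algorithm~\ref{alg:scan} reads $x_i$. It
depends only on $x_1,\dots,x_{i-1}$.
\begin{enumerate}
\item \emph{(Lipschitz)} If $c_i(x)=0$, then $|\partial_if(y)|\le\gamma$ for
every $y$ that agrees with $x$ on the bits read before step $i$. In
particular, $f$ is $\gamma$-Lipschitz on each leaf.
\item \emph{(Size)} $\sum_i\sigma_i^2\E c_i\le2/\gamma$.
\item \emph{(Gluing)} Suppose the restriction of $g$ to each leaf has degree at
most $k$ and $\ell_2$ norm at most $1$. Then
$\|g^{>k'}\|_2^2\le3^{2/\gamma}(5/4)^{k-k'}$ for all $k'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Item~1 we have $B\subseteq y\subseteq[d]\setminus C$ at step $i$, so
$-\gamma\le\partial_if([d]\setminus C)\le\partial_if(y)\le\partial_if(B)\le\gamma$.

Each insertion raises $f(B)$ or $f([d]\setminus C)$ by more than $\gamma$, so
there are at most $2/\gamma$ insertions. Reading $x_i$ causes an insertion with
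probability $p_i$ or $1-p_i$, and both are at least $\sigma_i^2$. This gives
Item~2.

For Item~3, consider the quadratic form
$\mathcal N(g)=\sum_S(5/4)^{|S|}\hat g(S)^2$. Let $g_0,g_1$ be the restrictions
of $g$ to $x_i=0,1$, and let $p=p_i$. Then
\begin{align*}
\mathcal N(g)&=\mathcal N((1-p)g_0+pg_1)+\tfrac54\sigma_i^2\mathcal N(g_1-g_0)\\
&=(1-p)\mathcal N(g_0)+p\,\mathcal N(g_1)+\tfrac14\sigma_i^2\mathcal N(g_1-g_0)\\
&\le(1-p)\left(1+\tfrac p2\right)\mathcal N(g_0)
+p\left(1+\tfrac{1-p}2\right)\mathcal N(g_1).
\end{align*}
Consider a node of the tree after which at most $b$ more insertions can occur.
We claim that the restriction of $g$ to this node has
$\mathcal N\le3^b(5/4)^k$. This is clear at a leaf. At a node where $x_i=1$
causes an insertion, it follows by induction, since
$(1-p)(1+\frac p2)+\frac p3(1+\frac{1-p}2)=1-\frac23p^2\le1$. The other case is
symmetric. Finally, $\|g^{>k'}\|_2^2\le(5/4)^{-k'}\mathcal N(g)$.
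\end{proof}

By an \emph{array} we mean a family $G=(G_{ij})_{i\ne j}$ of functions in which
$G_{ij}$ does not depend on $x_i$ or $x_j$. We put
$\|G\|_q^q=\sum_{i\ne j}\sigma_i^2\sigma_j^2\E|G_{ij}|^q$. The next lemma is
the key estimate.

\begin{lemma}[Second derivatives]\label{lem:hessian}
Let $f\colon\cube\to[0,1]$ be submodular and $\gamma>0$. Split the array
$(\partial_{ij}f)$ as $G^{>\gamma}+G^{\le\gamma}$, where
$G^{>\gamma}_{ij}=\partial_{ij}f\cdot\one\{|\partial_{ij}f|>\gamma\}$. Then
\[
\|G^{>\gamma}\|_1\le10\gamma^{-1/2}\qquad\text{and}\qquad
\|G^{\le\gamma}\|_2^2\le20\gamma^{1/2}.
\]
\end{lemma}
\begin{proof}
Since $|\partial_{ij}f|\le2$, we may assume $\gamma<2$ for the first bound. Run
the scan with parameter $\gamma/2$. By the Lipschitz property, if $i<j$ and
$|\partial_{ij}f(x)|>\gamma$, then $c_i(x)=1$. Hence
$\|G^{>\gamma}\|_1\le2\Sigma$, where
\[
\Sigma=\sum_{i<j}\sigma_i^2\sigma_j^2\E\big[c_i\,|\partial_{ij}f|\big].
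\]
We bound $\Sigma$ through the correlation of
\[
Z=\sum_ic_iz_i\qquad\text{and}\qquad V=\sum_jV_j,\quad\text{where }
V_j=x_j(1-p_j)(\partial_jf)_+-(1-x_j)p_j(\partial_jf)_-.
\]
The terms of $Z$ are martingale differences, so
$\E Z^2=\sum_i\sigma_i^2\E c_i\le4/\gamma$. Fact~\ref{fact:drop} gives
$|V|\le1$. Thus $\E[ZV]\ge-2\gamma^{-1/2}$.

On the other hand, $c_i$ does not depend on $x_i$, so \eqref{eq:deriv} gives
$\E[ZV]=\sum_{i,j}\sigma_i^2\E[c_i\,\partial_iV_j]$. There are three kinds of
terms.
\begin{itemize}
\item If $j<i$, then $\partial_iV_j\le0$, because $V_j$ is nondecreasing in
$\partial_jf$ and $\partial_jf$ is nonincreasing in $x_i$.
\item If $j>i$, then $c_i$ does not depend on $x_j$. The average of $V_j$ over
$x_j$ is $\sigma_j^2\partial_jf$. These terms therefore sum to $-\Sigma$.
\item If $j=i$, then $0\le\partial_iV_i\le|\partial_if|$. By
Fact~\ref{fact:drop}, these terms sum to at most
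$\sum_i\E[x_i(\partial_if)_++(1-x_i)(\partial_if)_-]\le2$.
\end{itemize}
So $\Sigma\le2+2\gamma^{-1/2}\le5\gamma^{-1/2}$, which proves the first bound.
The second follows from
$\|G^{\le\gamma}\|_2^2\le\int_0^\gamma\|G^{>t}\|_1\,dt$.
\end{proof}

\subsection{Low-degree Approximation}

We next recover a function from its second derivatives by a linear map that
makes sense for every array. Given $G$, define
\[
\delta G=\sum_{i\ne j}z_iz_jG_{ij},\qquad
U_G=\sum_{|S|\ge2}\frac{\widehat{\delta G}(S)}{|S|(|S|-1)}\chi_S.
\]
Note that $\delta G$ has no terms of degree $0$ or $1$. If
$G=(\partial_{ij}f)$, then $U_G=f-f^{\le1}$ by~\eqref{eq:deriv}.

\begin{lemma}\label{lem:jackson}
For every array $G$, integer $k\ge1$ and $t\in[0,1]$, we have
$\|U_G^{>k}\|_2\le\|G\|_2/k$. Moreover $U_G=P+E_1+E_2$, where $\deg P\le k$,
\[
\|E_1\|_1\le4t^2\|G\|_1\qquad\text{and}\qquad
\|E_2\|_2\le(1+2tk)e^{-tk}\,\|G\|_2/k.
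\]
\end{lemma}
\begin{proof}
We have
$\widehat{\delta G}(S)=\sum_{i\ne j\in S}\sigma_i\sigma_j\hat G_{ij}(S\setminus\{i,j\})$,
a sum of $|S|(|S|-1)$ terms. By Cauchy--Schwarz and Parseval,
$\sum_{|S|\ge2}|S|(|S|-1)\hat U_G(S)^2\le\|G\|_2^2$. The first claim follows.

Let $\rho=e^{-t}$ and $a_n=\rho^n+n(1-\rho)\rho^{n-1}$. This is the probability
of at most one success in $n$ trials of bias $1-\rho$. So it is nonincreasing
in $n$, and $a_k\le(1+2tk)e^{-tk}$. Let $P$ and $E_2$ be the parts of
$\sum_Sa_{|S|}\hat U_G(S)\chi_S$ of degree at most $k$ and more than $k$. The
bound on $E_2$ follows from the first claim.

By Taylor's formula, $1-a_n=\int_\rho^1(1-r)\,n(n-1)r^{n-2}\,dr$. The remainder
is therefore
\[
E_1=\int_\rho^1\frac{1-r}{r^2}\,T_r\delta G\,dr.
\]
Hence $\|E_1\|_1\le(e^t-1-t)\|\delta G\|_1\le t^2\|\delta G\|_1$. Since
$\E|z_i|=2\sigma_i^2$, we have $\|\delta G\|_1\le4\|G\|_1$.
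\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We prove two degree bounds for Item~1, one for each term of $\kappa$.

\begin{claim}\label{clm:bulk}
For every integer $k\ge\log_2(4/\alpha)$ there is a polynomial $P$ of degree at
most $k$ with $\E(|f-P|-\alpha)_+=O(k^{-2}\alpha^{-1/2})$.
\end{claim}
\begin{proof}
Write $(\partial_{ij}f)=\sum_{\ell=0}^kG^\ell$. Here $G^0$ holds the values of
magnitude at most $\alpha$, and for $\ell\ge1$ the array $G^\ell$ holds those
of magnitude in $(2^{\ell-1}\alpha,2^\ell\alpha]$. Then
$f=f^{\le1}+\sum_\ell U_{G^\ell}$. Apply Lemma~\ref{lem:jackson} to $G^\ell$
with $t=\ell/k$ and add up the results. By Lemma~\ref{lem:hessian}, we obtain
$f=P+E_1+E_2$ with $\deg P\le k$ and
\begin{align*}
\|E_1\|_1&\le\sum_{\ell\ge1}\frac{4\ell^2}{k^2}\cdot10\,(2^{\ell-1}\alpha)^{-1/2}
=O(k^{-2}\alpha^{-1/2}),\\
\|E_2\|_2&\le\sum_{\ell\ge0}\frac{(1+2\ell)e^{-\ell}}{k}\cdot\sqrt{20}\,(2^\ell\alpha)^{1/4}
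=O(k^{-1}\alpha^{1/4}).
\end{align*}
Now use $(|E_1+E_2|-\alpha)_+\le|E_1|+E_2^2/\alpha$.
\end{proof}

\begin{claim}\label{clm:tail}
There is a polynomial $P$ of degree $O(\alpha^{-1}\ln(1/(\alpha\beta)))$ with
$\E(|f-P|-\alpha)_+\le\alpha\beta$.
\end{claim}
\begin{proof}
Let $\ell=\ln(3/(\alpha\beta))$, $\gamma=\alpha/(2\ell)$ and $t=\alpha/8$. Run
the scan with parameter $\gamma$, and let $f_0$ be the restriction of $f$ to a
leaf. Its weights $w_i(x)$ from Fact~\ref{fact:drop} lie in $[0,\gamma]$ and
sum to at most $2$. Obtain $y$ from $x$ by resampling each unread bit with
probability $t$. For every fixed $x$,
\[
\E_ye^{(f_0(x)-f_0(y))/\gamma}
\le\prod_i\left(1+t\,(e^{w_i(x)/\gamma}-1)\right)\le e^{4t/\gamma}.
\]
As $(x,y)$ is exchangeable, Jensen's inequality gives
$\E e^{|f_0-T_{1-t}f_0|/\gamma}\le2e^{4t/\gamma}$. Using
$a_+\le\gamma e^{a/\gamma}$, we get
\[
\E(|f_0-T_{1-t}f_0|-\alpha)_+\le2\gamma e^{-\alpha/(2\gamma)}\le e^{-\ell}.
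\]
Truncating $T_{1-t}f_0$ at degree $k=\lceil\ell/t\rceil$ changes it by at most
$e^{-\ell}$ in $\ell_2$ and leaves its norm at most $1$. Let $g$ equal this
truncation on each leaf. By gluing, $\|g^{>k'}\|_2\le e^{-\ell}$ for some
$k'=O(\ell/\alpha)$. Take $P=g^{\le k'}$. The three errors add up to
$\alpha\beta$.
\end{proof}

Claim~\ref{clm:bulk} proves Item~1 with degree $O(\alpha^{-3/4}\beta^{-1/2})$.
If $\beta\ge\sqrt\alpha$, this is $O(\kappa)$. Otherwise
$\ln(1/(\alpha\beta))\le3\ln(1/\beta)$, and the better of the two claims gives
degree $O(\kappa)$. Item~2 is Item~1 with parameters $\alpha/2$ and $1/10$.

For Item~3, run the scan with $\gamma=1/k$. On a leaf we have
$|\partial_{ij}f_0|\le2/k$, so Lemmas~\ref{lem:hessian} and~\ref{lem:jackson}
give $\|f_0^{>k}\|_2\le6k^{-5/4}$. Let $g$ equal $f_0^{\le k}$ on each leaf. By
gluing, $\|g^{>20k}\|_2\le e^{-k}$. Hence
$\|f-g^{\le20k}\|_2\le7k^{-5/4}$, and we take
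$k=\lceil(7/\alpha)^{4/5}\rceil$.
\end{proof}

\subsection{The Algorithm}

Our algorithm is polynomial regression in the style of~\cite{KKMS08}, with a
loss that ignores small errors. It needs samples from $\cD$ but not a
description of it.

\begin{algorithm}[ht]
\caption{Approximating a submodular function from tolerant queries}\label{alg:learn}
\textbf{Learn}$(f,\alpha,\beta,\cD)$
\begin{algorithmic}
\STATE \textbf{Let} $k$ be the degree bound in Item~1 of
Theorem~\ref{thm:structure} for $(\alpha/4,\beta/20)$.
\STATE \textbf{Let} $m=C\binom d{\le k}(\alpha\beta)^{-3}$, for a large
constant $C$.
\STATE \textbf{Sample} $x^1,\dots,x^m\sim\cD$ and obtain values $y^a$ with
$|y^a-f(x^a)|\le\alpha/4$.
\STATE \textbf{Minimize} $\frac1m\sum_a(|P(x^a)-y^a|-\alpha/2)_+$ over $P$ of
degree at most $k$, by linear programming.
\STATE \textbf{Output} the function $h$ obtained by clipping $P$ to $[0,1]$.
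\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:learn}
For every submodular $f\colon\cube\to[0,1]$ and every product distribution
$\cD$, Algorithm~\ref{alg:learn} runs in time $d^{O(\kappa(\alpha,\beta))}$.
With probability at least $4/5$, its output $(\alpha,\beta)$-approximates $f$
and satisfies $\|f-h\|_1\le\alpha$.
\end{theorem}
\begin{proof}
The time is polynomial in $m$. Moreover $m=d^{O(\kappa)}$, since
$\ln(1/(\alpha\beta))=O(\kappa)$.

Let $P^*$ be given by Theorem~\ref{thm:structure}. Whatever the oracle answers,
the objective at $P^*$ is at most the empirical mean of $(|f-P^*|-\alpha/4)_+$.
By Markov's inequality, this is at most $\alpha\beta/8$ with probability
$9/10$. Consider the loss $(|f-h|-3\alpha/4)_+$ of the output. At each sample
it is at most the corresponding term of the objective. So its empirical mean is
also at most $\alpha\beta/8$.

We now use uniform convergence~\cite{Hau92}. For a class of $[0,1]$-valued
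functions of pseudo-dimension $\Pi$, a sample of size $O(\Pi t^{-2}\log(1/t))$
estimates all means within $t$, with probability $9/10$. Whether our loss
exceeds a threshold at a point is decided by $O(1)$ affine inequalities in the
coefficients of $P$. Hence $\Pi=O(\binom d{\le k})$. Taking $t=\alpha\beta/8$
gives $\E(|f-h|-3\alpha/4)_+\le\alpha\beta/4$, which implies both conclusions.
\end{proof}

For the uniform distribution we can first discard most variables, as
in~\cite{FKV13,FV16}.

\begin{corollary}\label{cor:uniform}
Under the uniform distribution, given exact values at random points, the
conclusions of Theorem~\ref{thm:learn} can be reached with probability $2/3$ in
time $\poly(d)\cdot(\alpha\beta)^{-O(\kappa)}$.
\end{corollary}
\begin{proof}
Let $t=\alpha\beta/400$, and let $f_J$ be the average of $f$ over the bits
outside $J$. It is submodular, and it is the closest function of the bits in
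$J$ to $f$ in $\ell_2$. By~\cite[Theorem~1.1]{FV16}, there is a set $J$ with
$|J|\le n_0=O(t^{-2}\log(1/t))$ and $\|f-f_J\|_2\le t$. Put $\theta=t^2/n_0^2$.
By sampling, find with probability $9/10$ a set $I$ that contains every $S$
with $|S|\le2$ and $|\hat f(S)|>\theta$. By Parseval we can have
$|I|\le8/\theta^2$.

For distinct $i,j\in J$, the function $\partial_{ij}f_J$ takes values in
$[-2,0]$ and has mean $4\hat f(\{i,j\})$. Therefore
\[
16\sum_{\{i,j\}\subseteq S\subseteq J}\hat f(S)^2=\|\partial_{ij}f_J\|_2^2
\le8\,|\hat f(\{i,j\})|.
\]
Summing over $i\in J\setminus I$ and $j\in J$, and including the singletons,
gives $\|f_J-f_{I\cap J}\|_2^2\le n_0^2\theta=t^2$. So $\|f-f_I\|_2\le2t$. Let
$P^*$ be the polynomial for $f_I$ with parameters $(\alpha/4,\beta/40)$. It
involves only the variables in $I$, and
$\E(|f-P^*|-\alpha/4)_+\le\alpha\beta/160+2t\le\alpha\beta/80$. This is all
that the proof of Theorem~\ref{thm:learn} needs. We can therefore run
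Algorithm~\ref{alg:learn} on the variables in $I$.
\end{proof}

\section{Applications to privacy-preserving query release}\label{sec:privacy}

Algorithm~\ref{alg:learn} chooses its queries without looking at the data, and
it tolerates noise. This makes it easy to run privately.

\begin{corollary}\label{cor:private}
Let $(q_S)_{S\subseteq[d]}$ be a submodular family of counting queries and let
$\cD$ be a product distribution. There is an $\epsilon$-differentially private
algorithm that $(\alpha,\beta)$-releases the family over $\cD$ for every data
set of size $n\ge d^{O(\kappa)}/\epsilon$. It evaluates $d^{O(\kappa)}$ of the
queries and takes additional time $d^{O(\kappa)}$.
\end{corollary}
\begin{proof}
Answer each of the $m$ queries of Algorithm~\ref{alg:learn} with independent
Laplace noise of scale $m/(\epsilon n)$. This is $\epsilon$-differentially
private~\cite{DMNS06}. If $n\ge8m\ln(10m)/(\epsilon\alpha)$, then with
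probability $9/10$ all the noise is at most $\alpha/8$, which leaves room for
rounding. Now apply Theorem~\ref{thm:learn}.
\end{proof}

The corollary covers, for example, the average of private budget-additive or
matroid rank valuations, normalized to $[0,1]$.
Corollary~\ref{cor:privatelower} shows that no private mechanism needs much
less data for general submodular valuations.

\section{Lower bounds for approximation and query release}\label{sec:lower}

Let $\cD_N$ be the product distribution with all $p_i=1/N$, so that $\cD_2$ is
uniform. Put
\[
\kappa_*=\kappa_*(\alpha,\beta)=
\min\left\{\frac1{\alpha^{3/4}\beta^{1/2}\ln^{1/4}(1/\alpha)},\
\frac1{\alpha\ln(1/\alpha)}\right\}.
\]
For $\beta\ge\sqrt\alpha\ln^{3/2}(1/\alpha)$ this equals
$\kappa/\ln^{1/4}(1/\alpha)$.

\begin{theorem}\label{thm:lower}
There are constants $c,\alpha_0>0$ such that the following holds for all
$\alpha\le\alpha_0$, $\beta\le1/10$ and integers $N\ge2$, $d\ge N/\alpha$. Any
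algorithm that $(\alpha,\beta)$-approximates every monotone submodular function
$f\colon\cube\to[0,1]$ over $\cD_N$ makes at least $N^{c\kappa_*}$ value
queries, even if they are adaptive and answered exactly.
\end{theorem}

Taking $N=2$ gives $2^{\Omega(\kappa_*)}$ queries for the uniform distribution.
For $d\ge4/\alpha^2$, taking $N=\lfloor\alpha d\rfloor\ge\sqrt d$ gives
$d^{\Omega(\kappa_*)}$ queries.

The proof has four steps. We first show how to obtain a bounded submodular
function from a supermodular function that grows slowly over short distances.
We then choose a system of random blocks. Next we build such a supermodular
function from the blocks and hide random bits in it. Finally we count how many
bits an algorithm has to recover.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Parameters.}
Let $K$ be the largest integer with $15000K\ln K\le1/\alpha$. Let $c_1>0$ be a
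small absolute constant, fixed in the proof of Lemma~\ref{lem:blocks}. Implied
constants do not depend on $c_1$ until then. We take $K$ large in terms of
$c_1$. Increasing $\beta$ only makes the task easier, so we replace $\beta$ by
$\max\{\beta,4c_1\ln K/\sqrt K\}$. Define
\begin{gather*}
\Lambda=3\ln K,\qquad L=10\Lambda,\qquad W=10\sqrt K,\qquad r=100W,\qquad M=LW,\\
\lambda=\left(\frac{c_1\ln K}{\beta\sqrt K}\right)^{1/2},\qquad s=\lambda K,
\qquad\tau=14\lambda r,\qquad\eta=\frac1{8\tau}.
\end{gather*}
Then $s=\Omega(\sqrt{c_1}\,\kappa_*)$, with $\kappa_*$ taken at the original
$\beta$. We will use the following relations, which hold uniformly in $\beta$
as $K\to\infty$:
\begin{equation}\label{eq:params}
\begin{gathered}
K^{-1/4}\le\lambda\le\tfrac12,\qquad\beta\ge K^{-1/2},\qquad
\beta\sqrt s\ge2,\qquad\tau=\Theta(\lambda\sqrt K),\\
\eta^2s+\ln K=o(\tau),\qquad\beta\lambda\tau=O(c_1\ln K),\qquad
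\beta\tau^2=O(c_1M).
\end{gathered}
\end{equation}
Here $\eta^2s=O(1/\lambda)$ is $o(\tau)$ because
$\lambda^2\sqrt K\ge c_1\ln K\to\infty$.

\paragraph{Flats.}
Fix $K$ disjoint groups of $N$ elements of $[d]$. Our functions ignore all
other elements. A \emph{flat} is a subset of the union of the groups that meets
each group in $0$, $1$ or $N$ elements. The group then has rank $0$, $1$ or $2$
respectively, and $\rk X$ is the sum of these ranks. The closure $\bar S$ of a
set $S$ fills every group that $S$ meets at least twice. For $N=2$, flats are
just subsets and rank is cardinality; the reader may wish to keep this case in
mind.

Put $X\wedge Y=X\cap Y$ and $X\vee Y=\overline{X\cup Y}$. Checking one group at
a time shows that
\begin{equation}\label{eq:modular}
\rk(X\wedge Y)+\rk(X\vee Y)=\rk X+\rk Y.
\end{equation}
For $X\subseteq Y$ write $\Delta(X,Y)=\rk Y-\rk X$. We say that $Y$
\emph{covers} $X$ if this equals $1$. A \emph{square} consists of a flat $X$,
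two distinct covers $Y,Y'$ of it, and $Z=Y\vee Y'$. By~\eqref{eq:modular}, $Z$
covers both $Y$ and $Y'$. A function $g$ on flats is \emph{supermodular} if
$g(X\wedge Y)+g(X\vee Y)\ge g(X)+g(Y)$ for all $X,Y$.

Under $\cD_N$, a group has rank $1$ with probability $\pi_1\in[1/e,1/2]$ and
rank $2$ with probability $\pi_2\ge1/8$. Let $\mu=(\pi_1+2\pi_2)K$ be the mean
rank. Let $K_a$ be the number of groups of rank $a$ in $X$. Call $X$
\emph{typical} if $|K_a-\pi_aK|\le3\sqrt K$ for $a=1,2$. By Chebyshev's
inequality, $\bar S$ is typical with probability at least $17/18$. A typical
flat has $|\rk X-\mu|\le W$.

\paragraph{Step 1: from slow growth to a bounded function.}
Fix three continuously differentiable functions on $[0,\infty)$.
\begin{itemize}
\item The \emph{cap} $\psi$ has $\psi(0)=0$. Its slope is $1$ on $[0,M]$,
decreases linearly to $0$ on $[M,2M]$, and is $0$ afterwards. Thus
$0\le\psi\le3M/2$.
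\item The \emph{window} $\omega$ takes values in $[0,1]$. It is $1$ within $W$
of $\mu$ and $0$ at distance at least $3W$ from $\mu$. It is piecewise
quadratic, with $|\omega'|\le1/W$ and $|\omega''|\le1/W^2$.
\item The \emph{base} $\Phi$ has $\Phi(0)=0$. Its slope is $43L$ up to
$\mu-4W$, decreases linearly to $3L$ at $\mu+4W$, and is $3L$ afterwards. Thus
$\Phi''=-5L/W$ in between.
\end{itemize}

\begin{lemma}[Extension]\label{lem:extension}
Let $g\ge0$ be a monotone supermodular function on flats such that
\begin{equation}\label{eq:growth}
g(Y)\le2g(X)+\tfrac L2\Delta(X,Y)\qquad
\text{whenever }X\subseteq Y\text{ and }\Delta(X,Y)\le r.
\end{equation}
Define
\[
H(X)=\max_{\substack{Y\supseteq X\\\Delta(X,Y)\le r}}\big(g(Y)-L\,\Delta(X,Y)\big),
\qquad
F(X)=\frac{\Phi(\rk X)-\omega(\rk X)\,\psi(H(X))}{100LK}.
\]
Then $f(S)=F(\bar S)$ is a monotone submodular function with values in $[0,1]$.
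\end{lemma}
\begin{proof}
For a flat $X$, let $X^*$ attain the maximum in $H(X)$. Clearly $H\ge g$. Also
$H$ is monotone. Indeed, if $X\subseteq Y$, then \eqref{eq:modular} gives
$\Delta(Y,X^*\vee Y)\le\Delta(X,X^*)$, while $g(X^*\vee Y)\ge g(X^*)$. Write
$\tilde H=\psi\circ H$.

\begin{claim}\label{clm:cap}
If $Y$ covers $X$, then $0\le\tilde H(Y)-\tilde H(X)\le L$. On every square,
$\tilde H(X)+\tilde H(Z)-\tilde H(Y)-\tilde H(Y')\ge-L/W$.
\end{claim}
\begin{proof}
If $H(X)>2M$, then $\tilde H$ is constant on the flats containing $X$, and
there is nothing to prove. So let $H(X)\le2M$. Let $Y\supseteq X$ with
$\Delta(X,Y)\le2$. By~\eqref{eq:growth}, $g(Y)\le4M+L\le5M$. Applying
\eqref{eq:growth} again,
\[
g(Y)\le H(Y)\le2g(Y)-\tfrac L2\Delta(Y,Y^*),\qquad\text{so}\qquad
\Delta(Y,Y^*)\le10M/L=r/10.
\]
If $Y$ covers $X$, it follows that $Y^*$ is admissible in the maximum defining
$H(X)$. Hence $H(Y)-H(X)\le L$, which gives the first statement.

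On a square we have $Y^*\wedge Y'^*\supseteq X$ and $Y^*\vee Y'^*\supseteq Z$.
By~\eqref{eq:modular},
\[
\Delta(X,Y^*\wedge Y'^*)+\Delta(Z,Y^*\vee Y'^*)
=\Delta(Y,Y^*)+\Delta(Y',Y'^*)\le r/5.
\]
So these two flats are admissible for $X$ and $Z$. Supermodularity of $g$ now
gives $H(X)+H(Z)\ge H(Y)+H(Y')$. Write $H(X)=v$, $H(Y)=v+a$ and $H(Y')=v+a'$,
with $a,a'\in[0,L]$. Since $\psi$ is nondecreasing and $\psi''\ge-1/M$, the
expression in the claim is at least
\[
\psi(v)+\psi(v+a+a')-\psi(v+a)-\psi(v+a')\ge-aa'/M\ge-L/W.\qedhere
\]
\end{proof}

Along a cover, $\omega(\rk X)\tilde H(X)$ changes by at most
$L+3M/(2W)=5L/2$ in absolute value. So the numerator of $F$ increases by an
amount in $[0,46L]$. As $F(\emptyset)=0$ and ranks are at most $2K$, the
function $F$ is monotone with values in $[0,1]$.

Next consider a square, and put $\omega_a=\omega(\rk X+a)$. We have
\begin{align*}
&\omega_0\tilde H(X)+\omega_2\tilde H(Z)-\omega_1\big(\tilde H(Y)+\tilde H(Y')\big)\\
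&\quad=\omega_1\big(\tilde H(X)+\tilde H(Z)-\tilde H(Y)-\tilde H(Y')\big)
+(\omega_0-2\omega_1+\omega_2)\tilde H(X)
+(\omega_2-\omega_1)\big(\tilde H(Z)-\tilde H(X)\big)\\
&\quad\ge-\frac LW-\frac{3M}{2W^2}-\frac{2L}W\ \ge\ -\frac{5L}W.
\end{align*}
If some $\omega_a$ is nonzero, all three ranks are within $4W$ of $\mu$, and
the second difference of $\Phi$ equals $-5L/W$. Otherwise the displayed
expression vanishes, and $\Phi$ is concave. In both cases
$F(X)+F(Z)\le F(Y)+F(Y')$.

Finally, take a set $S$ and distinct $i,j\notin S$. Let $X,Y,Y'$ be the
closures of $S$, $S\cup\{i\}$ and $S\cup\{j\}$. Each of $Y,Y'$ equals or covers
$X$, and $S\cup\{i,j\}$ has closure $Y\vee Y'$. If $Y$ or $Y'$ equals $X$, then
$\partial_{ij}f(S)=0$. If $Y=Y'$, then $\partial_{ij}f(S)=F(X)-F(Y)\le0$. In
the remaining case we have a square. So $f$ is submodular.
\end{proof}

\paragraph{Step 2: the blocks.}
A \emph{block} is a set $A\subseteq[K]$ of groups. A \emph{random block}
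includes each group independently with probability $\lambda$. Let $X_A$ be the
part of $X$ inside the groups of $A$, and let $u_A(X)=\rk X_A-\theta$, for an
integer threshold $\theta$ chosen below. Call $A$ \emph{critical at $X$} if
$u_A(X)=0$ and at least $s/10$ groups have rank $1$ in $X_A$. This depends only
on $X_A$.

\begin{lemma}\label{lem:local}
There are an absolute constant $C_0\ge1$, an integer $\theta$ and a number
$p_*\in(0,\beta]$ with $\ln(1/p_*)=o(\tau)$, such that for every typical $X$,
every integer $v$, every $j\in[K]$ and a random block $A$,
\begin{gather*}
\Pr\{u_A(X)=v\}\le C_0\,p_*e^{-\eta v/2},\qquad
\Pr\{u_A(X)=v,\ j\in A\}\le C_0\,\lambda p_*e^{-\eta v/2},\\
\Pr\{A\text{ is critical at }X\}\ge p_*/C_0.
\end{gather*}
\end{lemma}
\begin{proof}
We use an exponential change of measure. Let $\zeta=\eta/2$ and
\[
\Gamma(t)=\sum_{a=1,2}\pi_aK\ln(1-\lambda+\lambda e^{at}),\qquad
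\theta=\lfloor\Gamma'(\zeta)\rfloor,\qquad
p_*=e^{\Gamma(\zeta)-\zeta\theta}/\sqrt s.
\]
We have $\Gamma(0)=0$ and $0\le\Gamma''\le5s$ on $[0,\zeta]$. Hence
$-3\zeta^2s\le\Gamma(\zeta)-\zeta\theta\le\zeta$. By~\eqref{eq:params}, this
gives $p_*\le2/\sqrt s\le\beta$ and $\ln(1/p_*)=o(\tau)$.

Fix a typical $X$. Let $\widetilde\Pr$ be the law of $A$ reweighted by
$e^{\zeta\rk X_A}$. Under it, groups of rank $a$ are included independently
with probability
$\lambda_a=\lambda e^{a\zeta}/(1-\lambda+\lambda e^{a\zeta})\in[\lambda,1.1\lambda]$.
The logarithm of the normalizing constant is
\[
\sum_{a=1,2}K_a\ln(1-\lambda+\lambda e^{a\zeta})
=\Gamma(\zeta)+O(\lambda\zeta\sqrt K)=\Gamma(\zeta)+O(1).
\]
So every event $E$ contained in $\{u_A(X)=v\}$ satisfies
\[
\Pr(E)=\Theta\big(p_*\sqrt s\,e^{-\zeta v}\big)\cdot\widetilde\Pr(E).
\]
Under $\widetilde\Pr$ we have $\rk X_A=B_1+2B_2$, where the
$B_a\sim\mathrm{Bin}(K_a,\lambda_a)$ are independent and have variance
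$\Theta(s)$. Every value of $B_1$ has probability $O(1/\sqrt s)$, also after
conditioning on $j\in A$. This proves the two upper bounds.

For the lower bound, note that
$\theta=\widetilde\E[B_1+2B_2]+O(1+\lambda\sqrt K)=\widetilde\E[B_1+2B_2]+O(\sqrt s)$.
With probability at least $1/2$, the variable $B_2$ is within $O(\sqrt s)$ of
its mean. Then $\theta-2B_2$ is within $O(\sqrt s)$ of the mean of $B_1$, which
is at least $s/3$. In particular $\theta-2B_2\ge s/10$. By the
de~Moivre--Laplace theorem, $B_1$ takes this value with probability
$\Omega(1/\sqrt s)$, and then $A$ is critical.
\end{proof}

Let $m=\lceil20C_0\beta/p_*\rceil$. Then $mp_*\le40C_0\beta$ and
$\ln m\le\tau/2$. Given blocks $A_1,\dots,A_m$, write $u_b$ and $X_b$ for
$u_{A_b}$ and $X_{A_b}$. Define
\[
\phi(u)=\begin{cases}e^{\eta u}/\eta,&u\le0,\\1/\eta+2u,&u\ge0,\end{cases}
\qquad\nu(u)=\min\{1,e^{\eta u}\},\qquad
\load(X)=\max_{j\in[K]}\sum_{b\,:\,j\in A_b}\nu(u_b(X)).
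\]
Call a flat $X$ \emph{good} if it is typical, some block is critical at $X$,
$\sum_b\phi(u_b(X))\le M/2$, and $\load(X)\le\Lambda$.

\begin{lemma}\label{lem:blocks}
There are blocks $A_1,\dots,A_m$ with the following properties.
\begin{enumerate}
\item \emph{(Expansion)} For every $R\subseteq[K]$ with $|R|\le r$,
$\ \sum_{b\,:\,|A_b\cap R|>\tau}|A_b\cap R|\le\Lambda|R|$.
\item \emph{(Coverage)} $\Pr_{S\sim\cD_N}\{\bar S\text{ is good}\}\ge5\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m$ independent random blocks. Fix a nonempty $R$ with $|R|\le r$, and
let $Y_b=|A_b\cap R|\cdot\one\{|A_b\cap R|>\tau\}$. Then
\[
\E e^{Y_b}\le1+e^{-\tau}\E e^{2|A_b\cap R|}\le1+e^{-\tau+7\lambda r}=1+e^{-\tau/2}.
\]
As $m\le e^{\tau/2}$, we get $\Pr\{\sum_bY_b>\Lambda|R|\}\le eK^{-3|R|}$. By a
union bound over $R$, expansion fails with probability at most
$6/K^2\le\beta$.

Now fix a typical $X$. Some block is critical at $X$ with probability at least
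$1-e^{-mp_*/C_0}\ge1-e^{-20\beta}\ge8\beta$. Condition on a particular block
being critical. It contributes $\phi(0)=8\tau\le M/4$ to $\sum_b\phi(u_b(X))$
and at most $1$ to the load. The other blocks remain independent. Summing the
bounds of Lemma~\ref{lem:local} over $v$ and using~\eqref{eq:params}, these
other blocks satisfy
\begin{align*}
\E\sum_b\phi(u_b(X))&=O(mp_*/\eta^2)=O(\beta\tau^2)=O(c_1M),\\
\E\sum_{b\,:\,j\in A_b}\nu(u_b(X))&=O(m\lambda p_*/\eta)=O(\beta\lambda\tau)
=O(c_1\ln K)\qquad\text{for each }j.
\end{align*}
The first sum exceeds $M/4$ with probability $O(c_1)$, by Markov's inequality.
The second has independent terms in $[0,1]$, and for small $c_1$ its mean is at
most $\frac12\ln K$. Its exponential moment is then at most $K$, so it exceeds
$\Lambda-1$ with probability at most $e/K^2$. Thus $X$ fails to be good with
conditional probability at most $O(c_1)+e/K$. We fix $c_1$ so that this is at
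most $1/(40C_0^2)$ for large $K$.

By a union bound over the critical block, the probability that some block is
critical but $X$ is not good is at most $m\cdot C_0p_*/(40C_0^2)\le\beta$. So
each typical $X$ is good with probability at least $7\beta$. The expected
measure of the good flats is therefore at least $6\beta$. Outcomes in which
expansion fails contribute at most $\beta$ to this expectation, and the lemma
follows.
\end{proof}

\paragraph{Step 3: hiding the bits.}
Fix blocks as in Lemma~\ref{lem:blocks}. Take one bit $\xi_{b,Y}\in\{0,1\}$ for
each block $b$ and each flat $Y=Y_b$ at which $A_b$ is critical. Put
$\xi_{b,Y}=0$ for all other pairs. Define
\[
g_\xi=\sum_{b=1}^mg_b,\qquad g_b(X)=\phi(u_b(X))+\tfrac12\,\xi_{b,X_b}.
\]

\begin{lemma}\label{lem:hide}
For every $\xi$, the function $g_\xi$ satisfies the hypotheses of
Lemma~\ref{lem:extension}. On every good flat $X$, the resulting function
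$f_\xi$ has the value
\begin{equation}\label{eq:goodvalue}
f_\xi(X)=\frac{\Phi(\rk X)-g_\xi(X)}{100LK}.
\end{equation}
\end{lemma}
\begin{proof}
We first show that each $g_b$ is supermodular. If $X_b$ and $Y_b$ are nested,
the required inequality is an equality. Otherwise the integers $u_b(X)$ and
$u_b(Y)$ lie strictly between $u_b(X\wedge Y)$ and $u_b(X\vee Y)$, and the two
pairs have the same sum. Now $\phi(u)$ is $u_+$ plus a convex function. So
$\phi\circ u_b$ satisfies the inequality, and does so with slack at least $1$
if $u_b(X)=0$ or $u_b(Y)=0$. The bits add at most $1$ to $g_b(X)+g_b(Y)$, and
add nothing unless $u_b(X)=0$ or $u_b(Y)=0$. This proves supermodularity.

Next, suppose $u_b$ rises from $u$ to $u+1$ along a cover. Then $g_b$ increases
by an amount in $[0,2\nu(u+1)]$, as one checks separately for $u<-1$, $u=-1$
and $u\ge0$. In particular $g_\xi$ is monotone.

Let $X\subseteq Y$ with $\Delta=\Delta(X,Y)\le r$, and let $R$ be the set of
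groups on which they differ. Then $|R|\le\Delta$ and
$u_b(Y)-u_b(X)\le2|A_b\cap R|$, so
\[
g_b(Y)-g_b(X)\le4\,|A_b\cap R|\,\nu(u_b(Y)).
\]
By expansion, the blocks with $|A_b\cap R|>\tau$ contribute at most
$4\Lambda\Delta$ in total. For any other block,
$\nu(u_b(Y))\le e^{2\tau\eta}\nu(u_b(X))=e^{1/4}\nu(u_b(X))$. Its contribution
is thus at most $6|A_b\cap R|\,\nu(u_b(X))$. These contributions sum to at most
$6\load(X)\Delta$. Since $\nu\le\eta\phi$, each of them is also at most
$6\tau\eta\,g_b(X)\le g_b(X)$. Altogether,
\[
g_\xi(Y)-g_\xi(X)\le4\Lambda\Delta+\min\{g_\xi(X),\ 6\load(X)\Delta\}.
\]
The first term of the minimum gives~\eqref{eq:growth}. If $X$ is good, the
second term gives $g_\xi(Y)-g_\xi(X)\le L\Delta$, so that $H(X)=g_\xi(X)$. For
good $X$ we also have $g_\xi(X)\le2\sum_b\phi(u_b(X))\le M$ and
$\omega(\rk X)=1$. This proves~\eqref{eq:goodvalue}.
\end{proof}

\paragraph{Step 4: counting.}
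From now on the bits are independent and uniform.

\begin{lemma}\label{lem:entropy}
Any fixed function $h$ is an $(\alpha,\beta)$-approximation of $f_\xi$ over
$\cD_N$ with probability at most $\exp(-(2N)^{s/20})$.
\end{lemma}
\begin{proof}
Let
$\mathrm{err}(\xi)=\Pr_S\{\bar S\text{ is good and }|f_\xi(S)-h(S)|>\alpha\}$.
If $\bar S$ is good, some block $b$ is critical at it.
By~\eqref{eq:goodvalue}, flipping $\xi_{b,\bar S_b}$ changes $f_\xi(S)$ by
$1/(200LK)>2\alpha$. So $h$ errs at $S$ with probability at least $1/2$, and
$\E\,\mathrm{err}\ge5\beta/2$.

Again by~\eqref{eq:goodvalue}, flipping $\xi_{b,Y}$ changes $\mathrm{err}$ by
at most $e_{b,Y}=\Pr\{\bar S_b=Y\}$. The flat $Y$ has at least $s/10$ groups of
rank $1$. In each of them, $S$ consists of exactly the specified element with
probability $\frac1N(1-\frac1N)^{N-1}\le\frac1{2N}$. Hence
$e_{b,Y}\le(2N)^{-s/10}$. Since $\sum_Ye_{b,Y}\le1$ for each $b$, we get
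$\sum_{b,Y}e_{b,Y}^2\le m(2N)^{-s/10}$. McDiarmid's bounded differences
inequality gives
\[
\Pr\{\mathrm{err}\le\beta\}\le\exp\big(-\beta^2(2N)^{s/10}/m\big).
\]
Finally, $\ln(m/\beta^2)=O(\sqrt K)=o(s)$ by~\eqref{eq:params}.
\end{proof}

We can now finish the proof of the theorem. For a fixed $S$, the value
$f_\xi(S)$ is determined by the maximizer $Y$ in $H(\bar S)$ and the integer
$\sum_b\xi_{b,Y_b}$. So it takes at most $V=(N+2)^K(m+1)$ values as $\xi$
varies, and $\ln V\le2K\ln(2N)$.

Suppose an algorithm makes $Q$ queries. Fix its coins so that it succeeds with
probability at least $2/3$ over $\xi$. It then has at most $V^Q$ possible
outputs. By Lemma~\ref{lem:entropy}, $V^Q\exp(-(2N)^{s/20})\ge2/3$. As
$s\ge K^{3/4}$, this forces $Q\ge(2N)^{s/40}$. Since $s=\Omega(\kappa_*)$,
Theorem~\ref{thm:lower} follows.\qed

\subsection{Consequences}

\begin{corollary}[Degree]\label{cor:degree}
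For small $\alpha$, some monotone submodular function into $[0,1]$ needs degree
$\Omega(\alpha^{-3/4}\ln^{-5/4}(1/\alpha))$ for $\ell_1$ error $\alpha$ under
the uniform distribution. Under a suitable product distribution, some such
function needs degree $\Omega(\alpha^{-3/4}\ln^{-1/4}(1/\alpha))$.
\end{corollary}
\begin{proof}
Suppose that degree $k$ always suffices. The corresponding polynomial
$(20\alpha,1/20)$-approximates the function. Draw $O(\binom d{\le k})$ samples,
and choose a polynomial of degree at most $k$ with the fewest sample errors
larger than $20\alpha$. By uniform convergence, this
$(20\alpha,1/10)$-approximates the function. Now apply Theorem~\ref{thm:lower}
with error $20\alpha$. Take $N=2$ and $d=\lceil1/\alpha\rceil$ for the first
bound. Take $d$ large and $N=\lfloor\alpha d\rfloor$ for the second.
\end{proof}

The next bound holds for all private mechanisms, however they access the data.
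It uses the packing argument of Hardt and Talwar~\cite{HT10}. The universe of
records is very large here: a record is a valuation from our hard family.

\begin{corollary}[Privacy]\label{cor:privatelower}
In the setting of Theorem~\ref{thm:lower}, there is a submodular family of
counting queries such that any $\epsilon$-differentially private algorithm that
$(\alpha,\beta)$-releases it over $\cD_N$, for all data sets of size $n$, has
$n\ge N^{c\kappa_*}/\epsilon$.
\end{corollary}
\begin{proof}
Let the records be the strings $\xi$, and put $q_S(\xi)=f_\xi(S)$. Let $D_\xi$
consist of $n$ copies of $\xi$. By privacy, for every $\xi$ the output on $D_0$
approximates $f_\xi$ with probability at least $\frac23e^{-\epsilon n}$. The
average of this probability over $\xi$ is at most $\exp(-(2N)^{s/20})$, by
Lemma~\ref{lem:entropy}. So $\epsilon n\ge(2N)^{s/20}-1$.
\end{proof}

It remains to treat very small $\beta$, where a simpler construction suffices.

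\begin{proposition}\label{prop:smallbeta}
Let $\alpha$ be sufficiently small, $\beta\le1/10$ and
$d\ge\ln(1/\beta)/\alpha$. Then $(\alpha,\beta)$-approximating monotone
submodular functions over the uniform distribution takes
$2^{\Omega(\kappa/\ln^2(1/\alpha))}$ value queries. If $\beta\le\alpha^{10}$,
it takes $2^{\Omega(\kappa/\ln(1/\alpha))}$ value queries.
\end{proposition}
\begin{proof}
If $\beta>\alpha^{10}$, then $\kappa\le10\ln^2(1/\alpha)\,\kappa_*$, and
Theorem~\ref{thm:lower} applies. Otherwise put
\[
u=\left\lfloor\frac{\ln(1/\beta)}{10\ln(1/\alpha)}\right\rfloor\ge1,\qquad
k=\left\lfloor\frac u{3\alpha}\right\rfloor
=\Omega\left(\frac\kappa{\ln(1/\alpha)}\right).
\]
Greedily choose a family $\cC$ of $k$-subsets of $[2k]$ whose pairwise
intersections have size at most $k-2u$. Each choice excludes at most
$\sum_{j<2u}\binom kj^2\le\alpha^{-4u}$ sets. Hence
$|\cC|\ge4^k\alpha^{4u}/(2k+1)\ge4^k\alpha^{6u}$. This is at least
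$8\beta\cdot4^k$, and also at least $2^k$.

For $\cC'\subseteq\cC$ and $S\subseteq[2k]$, let
\[
f_{\cC'}(S)=\frac1k\min\Big\{k,\ |S|,\ \min_{A\in\cC'}\big(|S\setminus A|+k-u\big)\Big\},
\]
and ignore the other variables. By~\cite[Theorem~6]{BKSYY23}, the function
$\min\{k,|S|,\min_i(|S\setminus A_i|+r_i)\}$ is a matroid rank function whenever
the nonnegative integers $r_i$ satisfy $|A_i\cap A_j|\le r_i+r_j-k$ for all
$i\ne j$. So $f_{\cC'}$ is monotone and submodular. At $A\in\cC$ its value is
$1-u/k\le1-3\alpha$ if $A\in\cC'$, and $1$ otherwise.

Let $\cC'$ be uniformly random, and fix $h$. The error probabilities of $h$
conditioned on $S\cap[2k]=A$, for $A\in\cC$, are independent and have mean at
least $1/2$. For $h$ to be an $(\alpha,\beta)$-approximation, their average
must be at most $1/8$. By Hoeffding's inequality, this has probability at most
$e^{-|\cC|/4}$. Each query has at most $k+1$ possible answers. Counting outputs
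as before, an algorithm needs at least $(2^k/4-1)/\ln(k+1)$ queries.
\end{proof}

\begin{thebibliography}{BKSYY23}

\bibitem[BH18]{BH18}
M.-F. Balcan and N.~J.~A. Harvey.
Submodular functions: learnability, structure, and optimization.
\emph{SIAM J. Comput.}, 47(3):703--754, 2018.

\bibitem[BKSYY23]{BKSYY23}
K.~B\'erczi, T.~Kir\'aly, T.~Schwarcz, Y.~Yamaguchi, and Y.~Yokoi.
Hypergraph characterization of split matroids.
\emph{J. Combin. Theory Ser. A}, 2023. arXiv:2202.04371.

\bibitem[CKKL12]{CKKL12}
M.~Cheraghchi, A.~Klivans, P.~Kothari, and H.~K. Lee.
Submodular functions are noise stable.
In \emph{SODA}, 2012. arXiv:1106.0518.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, 2006.

\bibitem[FK14]{FK14}
V.~Feldman and P.~Kothari.
Learning coverage functions and private release of marginals.
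In \emph{COLT}, 2014.

\bibitem[FKV13]{FKV13}
V.~Feldman, P.~Kothari, and J.~Vondr\'ak.
Representation, approximation and learning of submodular functions using
low-rank decision trees.
In \emph{COLT}, 2013. arXiv:1304.0730.

\bibitem[FKV17]{FKV17}
V.~Feldman, P.~Kothari, and J.~Vondr\'ak.
Tight bounds on $\ell_1$ approximation and learning of self-bounding functions.
In \emph{ALT}, 2017. arXiv:1404.4702.

\bibitem[FV15]{FV15}
V.~Feldman and J.~Vondr\'ak.
Tight bounds on low-degree spectral concentration of submodular and XOS
functions.
In \emph{FOCS}, 2015. arXiv:1504.03391.

\bibitem[FV16]{FV16}
V.~Feldman and J.~Vondr\'ak.
Optimal bounds on approximation of submodular and XOS functions by juntas.
\emph{SIAM J. Comput.}, 45(3), 2016. arXiv:1307.3301.

\bibitem[GHRU11]{GHRU11}
A.~Gupta, M.~Hardt, A.~Roth, and J.~Ullman.
Privately releasing conjunctions and the statistical query barrier.
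In \emph{STOC}, 2011.

\bibitem[Hau92]{Hau92}
D.~Haussler.
Decision theoretic generalizations of the PAC model for neural net and other
learning applications.
\emph{Inform. and Comput.}, 100(1):78--150, 1992.

\bibitem[HT10]{HT10}
M.~Hardt and K.~Talwar.
On the geometry of differential privacy.
In \emph{STOC}, 2010.

\bibitem[KKMS08]{KKMS08}
A.~T. Kalai, A.~R. Klivans, Y.~Mansour, and R.~A. Servedio.
Agnostically learning halfspaces.
\emph{SIAM J. Comput.}, 37(6):1777--1805, 2008.

\bibitem[OS07]{OS07}
R.~O'Donnell and R.~A. Servedio.
Learning monotone decision trees in polynomial time.
\emph{SIAM J. Comput.}, 37(3):827--844, 2007.

\bibitem[PY26]{PY26}
D.~Palit and Y.~Yoshida.
Submodularity is barely testable.
arXiv:2611.02374, 2026.

\bibitem[Tal96]{Tal96}
M.~Talagrand.
How much are increasing sets positively correlated?
\emph{Combinatorica}, 16(2):243--258, 1996.

\end{thebibliography}
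\end{document}
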